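\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bS}{{\mathbb{S}}}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\AB}{{\mathrm{A}(\mathbb{B}_d)}}
\newcommand{\HB}{{H^\infty(\mathbb{B}_d)}}
\newcommand{\LS}{{L^\infty(\mathbb{S}_d,\sigma)}}
\newcommand{\qforal}{\quad\text{for all}\quad}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\TS}{\operatorname{TS}}

\begin{document}
\title[An elementary proof for the predual of $\HB$]
{The absence of extreme points in the\\ predual of $\HB$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
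Clou\^atre and Davidson proved that the closed unit ball of the predual of $\HB$
has no extreme points. We give a short proof in which the structure theory of
measures on the sphere is replaced by the Cauchy estimate on a disc.
We also recover their description of the extreme and weak-$*$ exposed points of
the dual ball of the ball algebra.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Let $\bB_d$ be the open unit ball of $\bC^d$, where $d\ge1$, and let $\sigma$ be
normalized surface measure on its boundary $\bS_d$.
Taking radial limits identifies the algebra $\HB$ of bounded analytic functions
isometrically with a weak-$*$ closed subalgebra of $\LS$.
The weak-$*$ continuous functionals on $\HB$ thus form a separable predual
\[ \HB_* \simeq L^1(\bS_d,\sigma)/\HB_\perp . \]
Ando \cite{Ando} showed for $d=1$ that the closed unit ball of this space has no
extreme points, and Clou\^atre and Davidson \cite{CD} proved the same for
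every $d$. The purpose of this note is to give an elementary proof of their theorem.

The argument in \cite{CD} takes place in the dual of the ball algebra $\AB$, the
uniform closure of the polynomials in $\HB$. It starts from the decomposition
\begin{equation}\label{E:decomp}
 \AB^* \simeq \HB_* \oplus_1 \TS ,
\end{equation}
in which $\TS$ is the space of totally singular measures on $\bS_d$.
This is assembled from the theorems of Henkin, Valskii, Cole--Range and
Glicksberg--K\"onig--Seever (see \cite[Chapter 9]{Rudin}), and it implies that an
extreme point of the ball of $\HB_*$ remains extreme in the ball of $\AB^*$.
The extreme points of the latter are then found by means of a theorem of Klee on
exposed points. That last step is easily shortened, since the classical
Arens--Kelley lemma \cite[Lemma V.8.6]{DS} already shows that they are multiples
of point evaluations. The real difficulty lies in \eqref{E:decomp}, and the
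shortcut leaves it untouched.

Our proof uses neither \eqref{E:decomp} nor any of the theorems just named.
Given a unit vector $\phi\in\HB_*$, we take a Hahn--Banach extension $\Phi$ to
$\LS$. Every measurable function $u$ with $0\le u\le1$ splits $\phi$ into two pieces,
\[ \phi(f)=\Phi(uf)+\Phi((1-u)f), \]
whose norms add up to $1$. If $\phi$ is extreme and the pieces are weak-$*$
continuous, then both are multiples of $\phi$. To reach a contradiction, it is
enough to know this when $u$ is an affine function of the real coordinates.
The whole problem is thereby reduced to the weak-$*$ continuity of
$f\mapsto\Phi(\bar z_jf)$. In the disc this follows from the identity
\[ \bar z f=\frac{f-f(0)}{z}+\bar z f(0), \]
valid on the circle. In the ball we replace the backward shift by the operator
\[ f\longmapsto\int_0^1(\partial_jf)(tz)\,dt , \]
and control the error with the Cauchy estimate on a disc orthogonal to the radius.

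The ingredients have a history. This operator and the estimate which makes it
bounded are due to Leibenson, who used them to solve Gleason's problem; see
\cite{Henkin}, \cite[Section 6.6]{Rudin} and \cite{LW}.
The conclusion that we draw from them, Theorem~\ref{T:conj}, is known in
substance. It is a form of the compactness that underlies Henkin's theorem
\cite[Section 9.3]{Rudin} and the theory of tight algebras \cite{CG,Saccone},
where it is usually obtained from integral kernels or $\bar\partial$-estimates.
Splitting an extreme functional with a real multiplier is the device in de
Branges' proof of the Stone--Weierstrass theorem \cite{dB}.
Our contribution is the observation that Leibenson's estimate supplies exactly
what this device needs, so that no description of $\AB^*$ is required.

In Section 2 we treat multiplication by $\bar z_j$, and in Section 3 we carry out
the splitting argument. The main result, Theorem~\ref{T:none}, depends only on
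Theorem~\ref{T:conj} and Lemma~\ref{L:split}. The same lemma also gives the
results of \cite{CD} on the ball algebra, which we include as Theorem~\ref{T:ball}.

\section{Conjugate coordinates and weak-$*$ convergence} \label{S:conj}

We write $\langle z,w\rangle=\sum_j z_j\bar w_j$ and
$\partial_j=\partial/\partial z_j$, and we let $e_1,\dots,e_d$ be the standard
basis of $\bC^d$. Two standard facts about weak-$*$ topologies will be used.

First, a sequence in $\HB$ is weak-$*$ null if and only if it is bounded and
converges to $0$ pointwise on $\bB_d$. Indeed, evaluation at a point of $\bB_d$
is weak-$*$ continuous by the Poisson integral formula. One implication then
follows from the uniform boundedness principle, and the other from the weak-$*$
compactness of closed balls, since $0$ is the only possible cluster point.
By Montel's theorem, such a sequence and its first derivatives tend to $0$
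uniformly on compact subsets of $\bB_d$.

Second, a linear functional on the dual of a separable Banach space is weak-$*$
continuous as soon as it sends weak-$*$ null sequences to null sequences.
This is the usual corollary of the Krein--\v Smulian theorem
\cite[Corollary V.12.8]{Conway}.

\begin{thm} \label{T:conj}
Let $\{f_n\}_n$ be a weak-$*$ null sequence in $\HB$, and let $1\le j\le d$.
Then there is a weak-$*$ null sequence $\{g_n\}_n$ in $\HB$ such that
\[ \lim_{n\to\infty}\|\bar z_jf_n-g_n\|_{\LS}=0 . \]
\end{thm}

\begin{proof}
After scaling, $\|f_n\|_\infty\le1$ for all $n$. The functions
\[ g_n(z)=\int_0^1(\partial_jf_n)(tz)\,dt \]
are analytic on $\bB_d$ and converge to $0$ pointwise.

For $\zeta\in\bS_d$, let $v_\zeta=e_j-\bar\zeta_j\zeta$ be the component of $e_j$
orthogonal to $\zeta$. For $0\le t<1$, the chain rule gives
\begin{equation}\label{E:chain}
 \frac{d}{d\lambda}f_n(t\zeta+\lambda v_\zeta)\Big|_{\lambda=0}
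 =(\partial_jf_n)(t\zeta)-\bar\zeta_j\,\frac{d}{dt}f_n(t\zeta).
\end{equation}
Let $m_n(t)$ be the maximum modulus of this expression over $\zeta\in\bS_d$.
Then $m_n$ is continuous on $[0,1)$, and $m_n(t)\to0$ for each $t$.
Since $|t\zeta+\lambda v_\zeta|^2\le t^2+|\lambda|^2$, the function
$\lambda\mapsto f_n(t\zeta+\lambda v_\zeta)$ is analytic and bounded by $1$ on
the disc $|\lambda|<\sqrt{1-t^2}$. The Cauchy estimate yields
$m_n(t)\le(1-t^2)^{-1/2}$. This bound is integrable, so by dominated convergence
\[ \ep_n:=\int_0^1m_n(t)\,dt\longrightarrow0 . \]

Integrating \eqref{E:chain} over $0\le t\le r$, where $0<r<1$, we obtain
\begin{equation}\label{E:est}
 \big|\,r g_n(r\zeta)-\bar\zeta_j\big(f_n(r\zeta)-f_n(0)\big)\big|\le\ep_n
 \qforal\zeta\in\bS_d .
\end{equation}
Thus $|g_n|\le(2+\ep_n)/r$ on $r\bS_d$, and the maximum principle gives
$\|g_n\|_\infty\le2+\ep_n$. Hence $\{g_n\}_n$ is a weak-$*$ null sequence
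in $\HB$. Taking radial limits in \eqref{E:est}, we find that
\[ \|\bar z_jf_n-g_n\|_{\LS}\le\ep_n+|f_n(0)|\longrightarrow0 . \qedhere \]
\end{proof}

\section{Extreme functionals on $\AB$ and $\HB$} \label{S:extreme}

We begin with the splitting argument, which applies to both algebras.
Let $X$ be either $\AB$ or $\HB$, regarded as a subspace of $\LS$.
For each $\phi\in X^*$, fix a norm preserving extension $\Phi$ to $\LS$.
For $u\in\LS$, define $\phi_u\in X^*$ by
\[ \phi_u(f)=\Phi(uf)\qforal f\in X . \]
Note that $\phi_u$ depends linearly on $u$ and that $\phi_1=\phi$.

\begin{lem} \label{L:split}
Let $Y$ be a non-zero subspace of $X^*$, and let $\phi$ be an extreme point of
the closed unit ball of $Y$. Suppose that $\phi_{z_j}$ and $\phi_{\bar z_j}$
belong to $Y$ for $1\le j\le d$. Then there is a point $\zeta\in\bS_d$ such that
\[ \phi(z_jf)=\zeta_j\phi(f)\qforal f\in X\text{ and }1\le j\le d . \]
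\end{lem}

\begin{proof}
Being extreme, $\phi$ has norm $1$. Suppose that $0\le u\le1$ and $\phi_u\in Y$.
For $f$ and $g$ in the unit ball of $X$, we have
\[ |\phi_u(f)+\phi_{1-u}(g)|\le\|uf+(1-u)g\|_\infty\le1 . \]
Hence $\|\phi_u\|+\|\phi_{1-u}\|\le1$, and equality holds because
$\phi=\phi_u+\phi_{1-u}$. It follows that $\phi_u=\|\phi_u\|\phi$.
This is clear if one of the two summands is zero. Otherwise $\phi$ is a proper
convex combination of the unit vectors $\phi_u/\|\phi_u\|$ and
$\phi_{1-u}/\|\phi_{1-u}\|$ of $Y$, so both are equal to $\phi$.

By hypothesis, this applies to $u=(1+\re z_j)/2$ and to $u=(1+\im z_j)/2$.
So there are real numbers $a_j$ and $b_j$ with $\phi_{\re z_j}=a_j\phi$ and
$\phi_{\im z_j}=b_j\phi$. Setting $\zeta_j=a_j+ib_j$, we get
\[ \phi_{z_j}=\zeta_j\phi\qand\phi_{\bar z_j}=\bar\zeta_j\phi . \]
The first equality is the required identity. Since $\sum_j\bar z_jz_j=1$ on
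$\bS_d$, we also have
\[
 \phi(f)=\sum_{j=1}^d\phi_{\bar z_j}(z_jf)
 =\sum_{j=1}^d\bar\zeta_j\,\phi(z_jf)=|\zeta|^2\phi(f)
\]
for every $f\in X$. Therefore $|\zeta|=1$.
\end{proof}

For the ball algebra, the hypothesis of the lemma is automatic.
Let $\delta_\zeta$ denote evaluation at $\zeta$. Recall that a point $\phi$ of
the closed unit ball of $\AB^*$ is \emph{weak-$*$ exposed} if there is $h\in\AB$
such that $\re\psi(h)<\re\phi(h)$ for every other $\psi$ in that ball.

\begin{thm} \label{T:ball}
For $\phi$ in the closed unit ball of $\AB^*$, the following are equivalent:
\begin{enumerate}
\item $\phi$ is a weak-$*$ exposed point of that ball;
\item $\phi$ is an extreme point of that ball;
\item $\phi=\lambda\delta_\zeta$ for some $\zeta\in\bS_d$ and $|\lambda|=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then Lemma~\ref{L:split} with $Y=\AB^*$
provides $\zeta\in\bS_d$ such that $\phi(p)=\phi(1)p(\zeta)$ for every
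polynomial $p$. By density, $\phi=\phi(1)\delta_\zeta$, and
$|\phi(1)|=\|\phi\|=1$. Thus (3) holds.

To pass from (3) to (1), we use a peak function as in \cite{CD}.
Let $h(z)=\bar\lambda(1+\langle z,\zeta\rangle)/2$, so that $\phi(h)=1$ and
$|h|<1$ on $\bS_d\setminus\{\zeta\}$. Suppose that $\|\psi\|\le1$ and
$\re\psi(h)\ge1$. Represent $\psi$ by a measure $\mu$ on $\bS_d$ with
$\|\mu\|\le1$. Then $\int|h|\,d|\mu|\ge1$, so $\mu$ is concentrated at $\zeta$.
Hence $\psi=c\delta_\zeta$ with $|c|\le1$ and $\re(c\bar\lambda)\ge1$, which
gives $\psi=\phi$.
\end{proof}

For the predual of $\HB$, the hypothesis of the lemma comes from
Section~\ref{S:conj}, and its conclusion is incompatible with weak-$*$ continuity.

\begin{thm} \label{T:none}
For every $d\ge1$, the closed unit ball of $\HB_*$ has no extreme points.
\end{thm}

\begin{proof}
Suppose that $\phi$ is an extreme point, and fix $1\le j\le d$.
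If $\{f_n\}_n$ is weak-$*$ null in $\HB$, then so is $\{z_jf_n\}_n$, whence
$\phi_{z_j}(f_n)\to0$. With $\{g_n\}_n$ as in Theorem~\ref{T:conj}, we also have
\[ \phi_{\bar z_j}(f_n)=\phi(g_n)+\Phi(\bar z_jf_n-g_n)\longrightarrow0 . \]
Thus $\phi_{z_j}$ and $\phi_{\bar z_j}$ belong to $\HB_*$.

Let $\zeta\in\bS_d$ be given by Lemma~\ref{L:split} with $Y=\HB_*$, and put
$p(z)=\langle z,\zeta\rangle$. Then $\phi(pf)=|\zeta|^2\phi(f)=\phi(f)$ for every
$f\in\HB$. Since $|p|<1$ on $\bB_d$, the sequence $\{p^nf\}_n$ is weak-$*$ null,
and so
\[ \phi(f)=\lim_{n\to\infty}\phi(p^nf)=0 . \]
Hence $\phi=0$, which is not an extreme point. This contradiction proves the theorem.
\end{proof}

\end{document}
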